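\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$L^p$ resolvent estimates by commutators]{A commutator proof of uniform
$L^p$ resolvent estimates for elliptic operators on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform $L^p$ resolvent estimate of Krupchyk and
Uhlmann for elliptic self-adjoint differential operators with strictly convex
cospheres. The spectral cluster estimates yield this bound with a logarithmic
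loss. We remove the loss by commuting a power of the resolvent with coordinate
functions. This step needs no parametrix, no stationary phase and no
microlocalization.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives a simpler proof of the main theorem of Krupchyk and Uhlmann
\cite{KU}, a uniform $L^p$ bound for the resolvent of an elliptic operator of
arbitrary order on a compact manifold.

The model case is the Laplace--Beltrami operator on a closed Riemannian manifold
of dimension $n\ge 3$. Dos Santos Ferreira, Kenig and Salo \cite{DKS} showed that
\begin{equation}
\label{eq_laplace}
\|u\|_{L^{\frac{2n}{n-2}}(M)}\le C_\delta\|(-\Delta_g-z^2)u\|_{L^{\frac{2n}{n+2}}(M)},
\quad \Im z\ge\delta>0,
\end{equation}
following earlier results of Kenig, Ruiz and Sogge \cite{KRS} on $\R^n$ and of
Shen \cite{Shen} on the torus. Their proof rests on the Hadamard parametrix and
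Carleson--Sj\"olin estimates. Bourgain, Shao, Sogge and Yao \cite{BSSY} derived
\eqref{eq_laplace} from the spectral cluster estimates, a parametrix for the wave
group and stationary phase, and it is this method that \cite{KU} extends to
higher order operators.

Later proofs factor the operator microlocally, so that one space variable becomes
the time in a first order evolution equation. Burq, Dos Santos Ferreira and
Krupchyk \cite{BDK} then apply semiclassical Strichartz estimates, see also
\cite{KT}. Cuenin \cite{Cuenin}, whose work is the closest to ours, applies
instead the cluster estimates and the Christ--Kiselev lemma, and remarks that his
strategy could be adapted to the operators of \cite{KU}. A version for
pseudodifferential operators, below the Sobolev exponent, is given by Stefanescu
\cite{Stef}. As explained in \cite{Cuenin}, the cluster estimates and the
spectral theorem by themselves lose a factor $\log|z|$, and the difficulty is to
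remove it.

We now describe the setting of \cite{KU}. Throughout, $M$ is a compact connected
smooth $n$-dimensional manifold without boundary, and $d\mu$ is a smooth positive
density on $M$. We consider an elliptic differential operator $P$ of order $m$
with smooth coefficients, self-adjoint on $L^2(M,d\mu)$ with domain $H^m(M)$. As
in \cite{KU}, it is normalized so that $P\ge0$ and its principal symbol satisfies
$p(x,\xi)>0$ for $\xi\neq0$. The cosphere
\[
\Sigma_x=\{\xi\in T_x^*M: p(x,\xi)=1\}
\]
is said to be strictly convex when its second fundamental form is everywhere
definite. The spectral parameter is written as $z^m$, with $z$ in
\[
\Xi_\delta=\{z\in\Xi:\dist(z,\p\Xi)\ge\delta\},\quad
\Xi=\{z\in\C: 0<\arg z<2\pi/m\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{KU}}]
\label{thm_main}
Let $n>m\ge2$, and suppose that all the cospheres $\Sigma_x$ are strictly convex.
For every $\delta>0$ there exists $C>0$ such that
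\begin{equation}
\label{eq_main}
\|u\|_{L^{\frac{2n}{n-m}}(M)}\le C\|(P-z^m)u\|_{L^{\frac{2n}{n+m}}(M)},
\quad u\in C^\infty(M),\quad z\in\Xi_\delta.
\end{equation}
\end{thm}

We shall write
\[
q=\frac{2n}{n-m},\qquad r=\frac{2(n+1)}{n-1},
\]
and denote conjugate exponents by primes. Observe that
$\frac12-\frac1r=\frac1{n+1}<\frac{m}{2n}=\frac12-\frac1q$, so that $r<q$.

Besides elliptic regularity, Sobolev embedding and interpolation, we use one
result, which is also an input in \cite{KU}. It is the cluster estimate of Sogge
\cite{Sogge88} and Seeger and Sogge \cite{SS}, see also
\cite[Theorem 5.1.1]{Sogge_book}: if the cospheres are strictly convex, the
spectral projections $\chi_k=\mathbf 1_{[k-1,k)}(P^{1/m})$, $k=1,2,\dots$,
satisfy
\begin{equation}
\label{eq_cluster}
\|\chi_k\|_{L^2(M)\to L^\rho(M)}\le Ck^{\sigma(\rho)},\quad
\sigma(\rho)=n\Big(\frac12-\frac1\rho\Big)-\frac12,\quad r\le\rho\le\infty.
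\end{equation}

The idea of the proof is as follows. The resolvent is an integral, over a scale
parameter, of high powers of resolvents. By \eqref{eq_cluster} each scale
contributes $\mathcal O(1)$, whence the logarithm. Since $q>r$, any power gain in
the pointwise bound for the kernels makes the integral converge, and so the sharp
decay furnished by a parametrix is not needed. To gain at a pair of points
$(x_0,y)$, we commute with $n-1$ coordinate functions vanishing at both points.
Near $x_0$ the kernel then almost solves $n$ equations with constant
coefficients, whose symbols have only simple common zeros. Thus it resembles a
finite sum of plane waves on a large ball. As it is bounded in $L^r$, it must be
small.

Interpolating scale by scale against a kernel bound goes back to Tomas
\cite{Tomas} and is used in \cite{BSSY,KU}. Obtaining decay from commutators and
a Sobolev inequality is the principle of Klainerman's vector field method
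\cite{Klainerman}, see also \cite{Wong}, and commutator expansions for powers of
the resolvent are familiar from \cite{JMP}. What appears to be new is the way of
obtaining the kernel bound from \eqref{eq_cluster}, in Subsections
\ref{sub_comm}--\ref{sub_kernel}. The method needs $q>r$, so it does not give the
endpoint $L^{r'}\to L^r$ bounds of \cite{BDK,Cuenin,FS}. These are not required
for Theorem \ref{thm_main}, whose proof occupies Section \ref{sec_proof}.

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Constants may depend on $M$, $d\mu$, $P$ and $\delta$. They are independent of
$z$, of the parameters $h$, $\eps_0$, $\eps$ introduced below, and of points of
$M$.

\subsection{Reduction to two bounds for a power of the resolvent}
\label{sub_red}

If $|G(\lambda)|\le C(1+\lambda)^{-1}$ for $\lambda\ge0$, then $G(P)$ maps
$H^{-m/2}(M)$ to $H^{m/2}(M)$. The embedding $H^{m/2}(M)\subset L^q(M)$ and its
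dual give
\begin{equation}
\label{eq_elliptic}
\|G(P)\|_{L^{q'}\to L^q}\le C\sup_{\lambda\ge0}(1+\lambda)|G(\lambda)|.
\end{equation}
The set $\{z^m:z\in\Xi_\delta\}$ is closed and does not meet $[0,\infty)$. Hence
$|\lambda-z^m|\ge(1+\lambda)/C$ for all $\lambda\ge0$ when $z\in\Xi_\delta$ stays
in a bounded set, and also when $\Re z^m\le|\Im z^m|$. In these cases
\eqref{eq_main} follows from \eqref{eq_elliptic}. We may therefore assume that
\[
z^m=h^{-m}(1\pm i\eps_0),\quad 0<\eps_0<1,\quad 0<h\le h_0,
\]
where $h_0\le1$ is a small constant. The angle between $z$ and one of the rays of
$\p\Xi$ is then at most $\eps_0/m$, and $|z|\le2/h$, so that $\eps_0\ge\delta h$.
Passing to the adjoint if necessary, we take the plus sign.

From now on, \emph{all norms on $M$ are taken with respect to the measure
$h^{-n}d\mu$}. This multiplies the norm of an operator $L^{\rho_1}\to L^{\rho_2}$
by $h^{n(1/\rho_1-1/\rho_2)}$, which is $h^m$ for the pair $(q',q)$. With
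$A=h^mP$, the estimate to be proved becomes
\begin{equation}
\label{eq_goal}
\|(A-1-i\eps_0)^{-1}\|_{L^{q'}\to L^q}\le C.
\end{equation}
Since $h^m(1+\lambda)\le1+h^m\lambda$, the bound \eqref{eq_elliptic} holds in the
new norms with $A$ in place of $P$.

For $\eps>0$ we set
\[
S=\eps(A-1-i\eps)^{-1},\qquad T_j=\eps^{-1}S^j,\qquad N=n+3.
\]
Let us apply the formula $\int_0^\infty t^{N-1}(b+t)^{-N-1}dt=(Nb)^{-1}$,
$\Re b>0$, with $b=i(\lambda-1-i\eps_0)$ and $t=\eps-\eps_0$. By the spectral
theorem,
\begin{equation}
\label{eq_formula}
(A-1-i\eps_0)^{-1}=Ni^{-N}\int_{\eps_0}^\infty
\Big(1-\frac{\eps_0}{\eps}\Big)^{N-1}T_{N+1}\,\frac{d\eps}{\eps}.
\end{equation}
The integral over $\eps\ge1$ has the form $G(A)$, where
\[
|G(\lambda)|\le N\int_1^\infty\frac{d\eps}{(\lambda-1)^2+\eps^2}
\le\frac{C}{1+\lambda},
\]
and so it is handled by \eqref{eq_elliptic}. In the rest of the paper
$\delta h\le\eps\le1$, and
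\begin{equation}
\label{eq_K}
K=\min\Big(\frac1\eps,\frac{\eps}{\delta h}\Big)^{1/2},\qquad
1\le K\le(\delta h)^{-1/4}.
\end{equation}

\begin{prop}
\label{prop_main}
If $h_0$ is small enough, then
\begin{equation}
\label{eq_two}
\|T_{N+1}\|_{L^{r'}\to L^r}\le C,\qquad
\|T_{N+1}\|_{L^1\to L^\infty}\le CK^{-\frac1{n+1}}.
\end{equation}
\end{prop}

Theorem \ref{thm_main} follows at once. Indeed, the Riesz--Thorin theorem gives
\[
\|T_{N+1}\|_{L^{q'}\to L^q}\le CK^{-2\kappa}
\le C\big(\eps^\kappa+(\delta h/\eps)^\kappa\big),\qquad
\kappa=\frac{1-r/q}{2(n+1)}>0.
\]
The integral of the right hand side over $[\delta h,1]$ with respect to
$d\eps/\eps$ is at most $2C/\kappa$, and \eqref{eq_goal} is a consequence of
\eqref{eq_formula}. It remains to prove Proposition \ref{prop_main}.

\subsection{Bounds coming from the cluster estimates}
\label{sub_cluster}

For $s\in\R$ let $\|u\|_{(s)}=\|(1+A)^{s/m}u\|_{L^2}$. We say that an operator
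$B$, depending on the parameters, has \emph{order} $k$ if
$\|Bu\|_{(s)}\le C_s\|u\|_{(s+k)}$ for all $s$, uniformly in the parameters. Such
an operator also has every larger order, and orders add under composition.

By the spectral theorem, $S$ has order $-m$. If $L$ is a differential operator of
degree at most $k$, with coefficients in a bounded subset of $C^\infty$, then
$h^kL$ has order $k$. For $s\ge0$ this holds because, by elliptic regularity,
$\|u\|_{(s)}$ is uniformly equivalent to $\|u\|_{L^2}+h^s\|u\|_{H^s}$. The case
$s\le-k$ follows by duality, and the remaining one by interpolation. Finally, we
have $[L,S]=\eps^{-1}S[A,L]S$, and therefore
\begin{equation}
\label{eq_comm}
[L,S^j]=\eps^{-1}\sum_{l=1}^jS^l[A,L]S^{j+1-l},\quad j\ge1.
\end{equation}

Let us call $T$ \emph{admissible} if $T=\eps^{-1}SBS$ with $B$ of order $-2n-m$.
Since $(N-2)m\ge2n+m$, both $T_N$ and $T_{N+1}$ are admissible. We denote by
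$\delta_y$ the Dirac mass at $y\in M$ relative to $h^{-n}d\mu$, so that
$(T\delta_y)(x)$ is the kernel of $T$. For admissible $T$, Sobolev embedding
shows that this kernel is continuous, and of class $C^{n+m}$ in $x$.

\begin{lem}
\label{lem_cluster}
Let $T$ be admissible, and let $L$ be as above, with $k\le n+m$. Then
\[
\|T\|_{L^{r'}\to L^r}\le C,\qquad \sup_{y\in M}\|h^kLT\delta_y\|_{L^r}\le C.
\]
\end{lem}

\begin{proof}
We first sum the cluster estimates in the usual way, cf.\ \cite{BSSY,Cuenin}. Let
$\rho\in\{r,\infty\}$. In the new norms, \eqref{eq_cluster} reads
$\|\chi_j\|_{L^2\to L^\rho}\le Ch^{1/2}(hj)^{\sigma(\rho)}$, where
$0\le\sigma(\rho)\le n/2$. On the range of $\chi_j$, the spectrum of $A^{1/m}$
lies in $I_j=[h(j-1),hj)$. For $\tau\in I_j$ we have
$(hj)^{\sigma(\rho)}\le C(1+\tau^m)^{n/(2m)}$ and $|\tau^m-1|\ge|\tau-1|$. Hence
\[
\|\chi_jSu\|_{L^\rho}\le Ch^{1/2}\sup_{\tau\in I_j}
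\frac{\eps}{|\tau-1-i\eps|}\,\|\chi_ju\|_{(n/2)}.
\]
Comparison with an integral gives
\[
\sum_{j\ge1}h\sup_{\tau\in I_j}\frac{\eps^2}{(\tau-1)^2+\eps^2}
\le C(\eps+h)\le C\eps,
\]
and so, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq_half}
\|Su\|_{L^\rho}\le C\eps^{1/2}\|u\|_{(n/2)}.
\end{equation}
The same holds for $S^*$, and duality yields
\begin{equation}
\label{eq_half_dual}
\|Sf\|_{(-n/2)}\le C\eps^{1/2}\|f\|_{L^{r'}},\qquad
\|S\delta_y\|_{(-n/2)}\le C\eps^{1/2}.
\end{equation}
Thus, whenever $B$ has order $-n$, the operator $\eps^{-1}SBS$ is uniformly
bounded from $L^{r'}$ to $L^r$ and sends $\delta_y$ into a bounded subset of
$L^r$. Now $T$ is of this form. So is $h^kLT$, because by \eqref{eq_comm},
\[
h^kLS=S\Big(h^kL+\frac h\eps\,h^{m+k-1}[P,L]S\Big),
\]
and the operator in parentheses has order $k\le n+m$, as $h/\eps\le1/\delta$.
\end{proof}

In particular, the first estimate in \eqref{eq_two} is proved.

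\subsection{Differential equations for the kernel}
\label{sub_comm}

The definition of $S$ gives one equation,
\begin{equation}
\label{eq_first}
(A-1)T_{N+1}\delta_y=\eps(T_N+iT_{N+1})\delta_y.
\end{equation}
The others come from commuting with functions that vanish at $y$.

\begin{lem}
\label{lem_comm}
Let $\ell$ belong to a bounded subset of $C^\infty(M)$, with $\ell(y)=0$, and let
$V=h^{m-1}[P,\ell]$. There is an admissible operator $\widetilde T$ such that
\begin{equation}
\label{eq_second}
NVT_{N+1}\delta_y=\frac\eps h\,\ell\,T_N\delta_y+\frac h\eps\,\widetilde T\delta_y.
\end{equation}
\end{lem}

\begin{proof}
We have $[A,\ell]=hV$ and $[A,V]=hW$, where $W=h^{2m-2}[P,[P,\ell]]$ has order
$2m-2$. Using \eqref{eq_comm} first for $\ell$ and then for $V$, we find
\[
\frac\eps h[\ell,S^N]=\sum_{j=1}^NS^jVS^{N+1-j}
=NVS^{N+1}-\frac h\eps\sum_{j=1}^N\sum_{l=1}^jS^lWS^{N+2-l}.
\]
Each term of the double sum equals $SBS$, where $B=S^{l-1}WS^{N+1-l}$ has order
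$2m-2-Nm\le-2n-m$. It remains to divide by $\eps$, apply the identity to
$\delta_y$, and use that $\ell\delta_y=0$.
\end{proof}

\subsection{A Sobolev inequality with constant coefficients}
\label{sub_sobolev}

Let $p_0$ be a homogeneous polynomial of degree $m$ on $\R^n$, positive away from
the origin, such that $\{p_0=1\}$ is strictly convex. Put $D=-i\p$ and
\begin{equation}
\label{eq_a}
a_j=\p_{\xi_j}p_0\quad(1\le j<n),\qquad a_n=p_0-1.
\end{equation}

\begin{lem}
\label{lem_sobolev}
For all compactly supported $w\in C^{n+m}(\R^n)$, we have
\[
|w(0)|\le C\sum_{j=1}^n\|a_j(D)w\|_{H^n(\R^n)}.
\]
The constant is uniform when $p_0$ ranges over a compact set of such polynomials.
\end{lem}

\begin{proof}
Let $a=(a_1,\dots,a_n):\R^n\to\R^n$. By Fourier inversion and the
Cauchy--Schwarz inequality, it is enough to bound
\[
\int_{\R^n}\frac{d\xi}{(1+|\xi|^2)^n|a(\xi)|^2}.
\]
Outside a fixed ball we have $|a|\ge1$. At a zero of $a$, we have $p_0=1$ and
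$\nabla p_0=(0,\dots,0,\p_{\xi_n}p_0)$, with $\p_{\xi_n}p_0\ne0$ by Euler's
identity. The Jacobian of $a$ at that point is therefore
\[
\p_{\xi_n}p_0\cdot\det\big(\p_{\xi_j}\p_{\xi_k}p_0\big)_{1\le j,k<n}.
\]
This does not vanish, since the matrix is a nonzero multiple of the second
fundamental form of $\{p_0=1\}$. Hence $a$ is a system of coordinates near each
of its zeros, and $|a|^{-2}$ is locally integrable because $n\ge3$. The resulting
local bounds persist under small changes of $p_0$, by the inverse function
theorem with parameters, and the uniformity follows by compactness.
\end{proof}

\subsection{The pointwise bound for the kernel}
\label{sub_kernel}

Let $x_0,y\in M$. To finish the proof of Proposition \ref{prop_main}, we must
show that
\begin{equation}
\label{eq_pointwise}
|(T_{N+1}\delta_y)(x_0)|\le CK^{-\frac1{n+1}}.
\end{equation}

There are finitely many charts and a constant $c>0$, independent of $x_0$, such
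that in one of the charts the ball of radius $2c$ about $x_0$ lies in a fixed
compact subset. We translate and rotate these coordinates so that $x_0=0$ and so
that $y$, if it belongs to the chart, lies on the $x_n$-axis. The polynomials
$p_0=p(x_0,\cdot)$ obtained in this way lie in a compact set to which Lemma
\ref{lem_sobolev} applies. Fix $\psi\in C_0^\infty(\{|x|<2\})$, equal to $1$ for
$|x|\le1$, and let
\[
\ell_j(x)=\psi(x/c)\,x_j,\qquad V_j=h^{m-1}[P,\ell_j],\qquad 1\le j<n.
\]
Extended by zero, the functions $\ell_j$ are bounded in $C^\infty(M)$, and they
vanish at $y$, wherever $y$ is.

By \eqref{eq_K}, we have $2hK\le c$ when $h_0$ is small. We substitute $x=hX$ and
work in the ball $\Omega=\{|X|<2K\}$. Since $dX$ is comparable to $h^{-n}d\mu$,
Lemma \ref{lem_cluster} with $L=\psi(x/c)\p_x^\alpha$ shows that
\begin{equation}
\label{eq_local}
\|(T\delta_y)(h\,\cdot)\|_{W^{n+m,r}(\Omega)}\le C
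\quad\text{for admissible }T.
\end{equation}
This applies in particular to $F(X)=(T_{N+1}\delta_y)(hX)$.

Writing $P=\sum_{|\alpha|\le m}c_\alpha(x)D_x^\alpha$, we have on $\Omega$,
\[
A=\sum_{|\alpha|\le m}h^{m-|\alpha|}c_\alpha(hX)D_X^\alpha,\qquad
iV_j=\sum_{|\alpha|\le m}h^{m-|\alpha|}c_\alpha(hX)\,\alpha_jD_X^{\alpha-e_j},
\]
where $e_j$ is the $j$th unit multi-index. Thus, in the notation \eqref{eq_a},
the operators $A-1-a_n(D_X)$ and $iV_j-a_j(D_X)$ have degree at most $m$, and
their coefficients are $\mathcal O(hK)$ on $\Omega$, together with all
derivatives. Likewise, $(\eps/h)\ell_j=\eps X_j$ is $\mathcal O(\eps K)$ there,
together with all derivatives. It follows from \eqref{eq_first},
\eqref{eq_second} and \eqref{eq_local} that
\[
\|a_j(D)F\|_{W^{n,r}(\Omega)}\le C\Big(hK+\eps K+\frac h\eps\Big)\le\frac CK,
\quad 1\le j\le n.
\]
In the last step we used $\delta h\le\eps\le K^{-2}$ and
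$\delta h/\eps\le K^{-2}$.

Now let $w(X)=\psi(X/K)F(X)$. The commutators $[a_j(D),\psi(X/K)]$ have
coefficients that are $\mathcal O(1/K)$ with all derivatives, so that, by
\eqref{eq_local} again, $\|a_j(D)w\|_{W^{n,r}(\Omega)}\le C/K$. As $w$ is
supported in $\Omega$, Lemma \ref{lem_sobolev} and H\"older's inequality give
\[
|F(0)|=|w(0)|\le C\sum_{j=1}^n\|a_j(D)w\|_{H^n(\R^n)}
\le C|\Omega|^{\frac12-\frac1r}K^{-1}\le CK^{\frac n{n+1}-1}.
\]
This is \eqref{eq_pointwise}. Proposition \ref{prop_main}, and with it Theorem
\ref{thm_main}, is proved. \qed

\end{document}
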